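\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\newcommand{\lEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Simplicity of direct images of general vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville conjectured that the direct image of a general vector bundle
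under a finite covering of a curve of genus at least two is stable. We
prove that this direct image is simple, for every covering and in every
rank and degree. We also bound its Harder--Narasimhan slopes, and we
prove its stability for line bundles under an explicit condition on the
ramification. The conjecture is not proved in full.
\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon Y\to X$ be a finite morphism of degree $d\ge2$ between
smooth connected projective curves over an algebraically closed field
$k$ of characteristic $0$, and let $g$ be the genus of $X$. Beauville
\cite{Be1}, \cite[Conjecture 6.5]{Be2} conjectured that, if $g\ge2$,
the direct image $f_*V$ of a general vector bundle $V$ on $Y$ is stable.

The published results restrict either the covering or the bundle.
Beauville \cite{Be1} treated \'etale coverings, coverings of degree
$d<(\sqrt3+1)g-1$, and line bundles $L$ with $|\chi(L)|\le g+g^2/d$.
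Coskun, Larson and Vogt \cite{CLV1} used degeneration to prove the
conjecture for the general member of each component of a Hurwitz space.
Their survey \cite{CLV2} lists the case of an arbitrary covering as open.

We do not prove the conjecture in full. Our main result is its basic
consequence, that $f_*V$ has only scalar endomorphisms. To our knowledge,
even the indecomposability of $f_*V$ was not known for arbitrary $f$.

\begin{theorem}\label{thm:simple}
Let $g\ge2$. For every covering $f$ and a general vector bundle $V$ on
$Y$ of any given rank and degree, one has $\End(f_*V)=k$.
\end{theorem}

The hypothesis $g\ge2$ is needed, since a simple bundle on an elliptic
curve has coprime rank and degree. The second result, also valid for
every covering, says that any failure of semistability is small.

\begin{theorem}\label{thm:slopes}
Let $g\ge1$, let $V$ be general of any given rank and degree, and put
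$E=f_*V$. Every Harder--Narasimhan slope of $E$ differs from $\mu(E)$
by less than $2/\sqrt{\rk E}$.
\end{theorem}

The method also controls the Kodaira--Spencer map
$$\kappa_L\colon H^1(Y,\cO_Y)\to H^1(X,\lEnd(f_*L))$$
of the family of bundles $f_*L$, $L\in\Pic^n(Y)$. Let $Z_1,\dots,Z_s$ be
the components of $Y\times_XY$ other than the diagonal $\Delta$. Let
$m_i$ be the degree of $Z_i$ over $Y$, and let $b_i=\Delta\cdot Z_i$,
computed on $Y\times Y$. Then $\sum m_i=d-1$, and $b=\sum b_i$ is the
degree of the ramification divisor of $f$.

\begin{theorem}\label{thm:ks}
Let $g\ge2$, and let $L$ be a general line bundle of any given degree.
\begin{enumerate}
\item If $b_i\le 2m_i(dg-2d+1)$ for all $i$, then $\kappa_L$ is injective.
\item If $b_i\ge 2m_i(dg-1)$ for all $i$, then $\kappa_L$ is surjective.
In this case $f_*L$ is stable, and a general bundle of its rank and
degree is the direct image of a line bundle on $Y$.
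\end{enumerate}
\end{theorem}

If the monodromy is doubly transitive, then $s=1$ and the two conditions
read $b\le b_0-2(d-1)^2$ and $b\ge b_0+2(d-1)^2$, where $b_0=2d(d-1)(g-1)$.
At $b=b_0$ the Jacobian of $Y$ and the moduli space of bundles of rank
$d$ on $X$ have equal dimension. Dominance of the direct image map for
spectral curves is due to Beauville, Narasimhan and Ramanan \cite{BNR}.
Its finiteness for \'etale coverings is proved by Weissmann \cite{We}.

In Section \ref{sec:end} we identify the endomorphisms of $f_*L$ with
the sections of a line bundle on $Y\times_XY$, and we compute some Euler
characteristics.

In Section \ref{sec:corr} we show that a line bundle on a
correspondence which has sections after every twist by
$L\boxtimes L^{-1}$ has small $h^1$. The proof adds general points one
at a time and follows the rank of the subsheaf generated by the
sections. Sections of general twists were studied by Raynaud \cite{Ra},
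and a growth argument of a similar kind is used for linear matrices by
Derksen and Makam \cite{DM}.

In Section \ref{sec:proofs} we compare this bound with the Riemann--Roch
formula and deduce the three theorems. The passage from line bundles to
higher rank is Beauville's \cite{Be1}.

\section{Endomorphisms of direct images}\label{sec:end}
Put $\gamma=g-1$ and let $g_Y$ be the genus of $Y$, so that
$2g_Y-2=2d\gamma+b$. The stack of vector bundles of given rank and degree
on a curve is irreducible, and in genus at least $2$ the stable bundles
form a dense open substack (see e.g.\ \cite{Ho}). A general bundle means
a member of a dense open substack.

The curve $Z=Y\times_XY\subset Y\times Y$ is the pull-back of the
diagonal of $X\times X$. It is a reduced divisor. We write $q_1,q_2$ for
the projections to $Y$, $\pi\colon Z\to X$ for the natural map, and
$Z'=Z-\Delta$.

\begin{definition}
A subcurve is a nonempty union $S$ of components of $Z$. The maps $q_1$
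and $q_2$ have the same degree on $S$, namely $\deg(\pi|_S)/d$, and we
denote it by $m(S)$. We put $c(S)=S\cdot(Z-S)\ge0$. For a line bundle
$\cS$ on $S$ and a line bundle $L$ on $Y$ we put
$$\cS_L=\cS\otimes(L\boxtimes L^{-1})|_S.$$
\end{definition}

Since $L\boxtimes L^{-1}$ has degree $0$ on every component of $Z$, one
has $\chi(\cS_L)=\chi(\cS)$. If $S\subset T$ are subcurves and $\cM$ is a
line bundle on $T$, the local sections of $\cM$ vanishing on $T-S$ form
the line bundle $\cM(S-T)|_S$. For the dualizing sheaf $\cM=\omega_T$
this subsheaf is $\omega_S$.

\begin{lemma}\label{lem:num}
For every subcurve $S$ one has
$$S^2=-2d\gamma\, m(S)-c(S),\qquad
\chi(\omega_S\otimes q_1^*\omega_Y^{-1})=S^2/2.$$
Moreover $\Delta\cdot Z'=b$, and $c(S)\ge\Delta\cdot S$ if $S\subset Z'$.
\end{lemma}
\begin{proof}
The diagonal of $X\times X$ has self-intersection $-2\gamma$, so
$Z\cdot S=-2d\gamma\,m(S)$. This gives the first formula. Together with
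$\Delta^2=2-2g_Y$ it gives $\Delta\cdot Z'=b$. By adjunction,
$$\chi(\omega_S)=\tfrac12(S^2+K_{Y\times Y}\cdot S)
=\tfrac12S^2+m(S)(2g_Y-2),$$
which gives the second formula. The last inequality holds because
distinct components intersect nonnegatively.
\end{proof}

\begin{lemma}\label{lem:end}
Let $\cE=\omega_Z\otimes q_1^*\omega_Y^{-1}$ and $\cC=\cE|_{Z'}$. For
every line bundle $L$ on $Y$ one has
$$\lEnd(f_*L)\simeq\pi_*\cE_L,\qquad
\lEnd(f_*L)/f_*\cO_Y\simeq\pi_*\cC_L.$$
Under the first isomorphism $f_*\cO_Y$ consists of the sections
vanishing on $Z'$.
\end{lemma}
\begin{proof}
Duality for $f$ gives $(f_*L)^\vee\simeq f_*(L^{-1}\otimes\omega_{Y/X})$.
Hence
$$f_*L\otimes(f_*L)^\vee\simeq
\pi_*\big(q_1^*L\otimes q_2^*(L^{-1}\otimes\omega_{Y/X})\big).$$
By base change, $q_2^*\omega_{Y/X}$ is the relative dualizing sheaf of
$q_1\colon Z\to Y$, which is $\cE$. The sections vanishing on $Z'$ are
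those annihilated by the ideal of $\Delta$. They are the endomorphisms
commuting with $f_*\cO_Y$, and these form $f_*\cO_Y$.
\end{proof}

The map $\kappa_L$ is the map on $H^1$ induced by the inclusion
$f_*\cO_Y\subset\lEnd(f_*L)$.

\begin{definition}
Fix $n\in\mathbb Z$ and a line bundle $\cM$ on a subcurve $T$. A
component of $T$ is called active for $\cM$ if, for general
$L\in\Pic^n(Y)$, some section of $\cM_L$ does not vanish identically
on it.
\end{definition}

Over the open set where $h^0(\cM_L)$ is minimal, the spaces $H^0(\cM_L)$
form a vector bundle. Therefore, for general $L$, all sections of
$\cM_L$ vanish on all components that are not active.

\section{Sections on correspondences}\label{sec:corr}
We fix $n\in\mathbb Z$ and a subcurve $S'\subset Z'$, and put $m=m(S')$.
Let $S=S'+e\Delta$ with $e\in\{0,1\}$. Let $\cS$ be a line bundle on $S$
for which every component of $S'$ is active. Our aim is to bound
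$h^1(\cS_L)$ for general $L\in\Pic^n(Y)$.

\begin{definition}
For a line bundle $A$ and an effective divisor $D$ on $Y$, put
$$\cS(A,D)=\cS\otimes\big(A(D)\boxtimes A^{-1}\big)|_S.$$
For $i,j\ge0$, the pair $(A,D)$ has type $(i,j)$ if $\deg A=n-j$ and
$\deg D=i+j$. We write $h^1(i,j)$ for the value of $h^1(\cS(A,D))$ at a
general pair of type $(i,j)$.
\end{definition}

The pairs of type $(i,j)$ are parameterized by the irreducible variety
$\Pic^{n-j}(Y)\times Y^{i+j}$. Those of type $(0,0)$ give the bundles
$\cS_L$. For $y\in Y$, let $P_y=q_1^{-1}(y)$ and $Q_y=q_2^{-1}(y)$,
viewed as Cartier divisors on $S$. Then
\begin{equation}\label{eq:incl}
\cS(A,D+y)=\cS(A,D)(P_y)=\cS(A(y),D)(Q_y).
\end{equation}
If $(A,D+y)$ is general of type $(i,j)$, then $(A,D)$ is general of type
$(i-1,j)$ when $i\ge1$, and $(A(y),D)$ is general of type $(i,j-1)$ when
$j\ge1$. In each case $y$ is general with respect to the smaller pair.
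For general $y$, each of $P_y$ and $Q_y$ consists of $m$ distinct smooth
points of $S$ lying on $S'$, together with $(y,y)$ if $e=1$. The two
divisors have no common point on $S'$.

Let $M(A)$ be the space of rational sections of $\cS(A,0)|_{S'}$. It is
a free module of rank one over the product $k(S')$ of the function
fields of the components of $S'$. It has dimension $m$ over each of
$q_1^*k(Y)$ and $q_2^*k(Y)$.

\begin{definition}
Let $G(A,D)\subset M(A)$ be the $q_2^*k(Y)$-span of the restrictions to
$S'$ of the global sections of $\cS(A,D)$. Let $\rho_2(i,j)$ be its
dimension for a general pair of type $(i,j)$. Define $\rho_1(i,j)$ in
the same way, using the span over $q_1^*k(Y)$.
\end{definition}

Equivalently, $\rho_2(i,j)$ is the rank of the evaluation of
$H^0(\cS(A,D))$ on $Q_y\cap S'$ for general $(A,D,y)$. Likewise
$\rho_1(i,j)$ is the rank of the evaluation on $P_y\cap S'$.

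\begin{lemma}\label{lem:growth}
For $a=1,2$ and $i,j\ge0$ one has
$$\rho_a(i,j)\ge\min\{m,\,i+1,\,j+1\}.$$
\end{lemma}
\begin{proof}
We treat $\rho_2$. The proof for $\rho_1$ is the same, with $q_1$ and
$q_2$ interchanged.

For a divisor $B$ on $Y$, we identify $M(A(B))$ with $M(A)$ by means of
the canonical rational section of $\cO_Y(B)$. By \eqref{eq:incl},
\begin{equation}\label{eq:G}
G(A,D)\subset G(A,D+y)\supset G(A(y),D).
\end{equation}
If $B=\dv h$ with $h\in k(Y)^*$, the isomorphism $A(B)\simeq A$ gives
\begin{equation}\label{eq:h}
G(A(\dv h),D)=\frac{q_2^*h}{q_1^*h}\,G(A,D)=(q_1^*h)^{-1}G(A,D).
\end{equation}

By \eqref{eq:G}, $\rho_2$ is nondecreasing in each variable. Also, for
a general pair of any type, $G(A,D)$ is nonzero on every component of
$S'$, since this holds in type $(0,0)$ by hypothesis. It therefore
suffices to prove that
$$\rho_2(i+1,j+1)=\rho_2(i,j)\quad\Longrightarrow\quad\rho_2(i,j)=m.$$

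Assume the equality on the left. Let $A'$, $D$, $y$, $y'$ be general,
with $\deg A'=n-j-1$ and $\deg D=i+j$. By \eqref{eq:G}, the space
$G(A',D+y+y')$ contains both $G(A'(y),D)$ and $G(A'(y'),D)$. All three
have the same dimension, so they coincide. Hence there is a dense open
set $U\subset\Pic^{n-j}(Y)\times Y^{i+j}\times Y^2$ such that
\begin{equation}\label{eq:inv}
G(A(y'-y),D)=G(A,D)\qquad\text{for }(A,D,y,y')\in U.
\end{equation}

Let $h$ be the quotient of two general sections of a very ample line
bundle on $Y$, and write $\dv h=\sum_{l=1}^N(y'_l-y_l)$. Then $h$
separates the points of an unramified fibre of $f$, so it generates
$k(Y)$ over $k(X)$. Moreover, each pair $(y_l,y'_l)$ lies in the image
of $U$ in $Y^2$. Having fixed $h$, choose $(A,D)$ general, and put
$$A_0=A,\qquad A_l=A_{l-1}(y'_l-y_l).$$
Then $(A_{l-1},D,y_l,y'_l)\in U$ for every $l$, because these are
finitely many nonempty open conditions on $(A,D)$. Applying
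\eqref{eq:inv} $N$ times and then \eqref{eq:h}, we obtain
$$(q_1^*h)\,G(A,D)=G(A,D).$$

The ring $k(S')$ is a quotient of $k(Y)\otimes_{k(X)}k(Y)$, so it is
generated by $q_1^*h$ over $q_2^*k(Y)$. Thus $G(A,D)$ is a
$k(S')$-submodule of $M(A)$. It is nonzero on every component, so it
equals $M(A)$.
\end{proof}

\begin{lemma}\label{lem:drop}
For $i,j\ge1$ one has
\begin{align*}
h^1(i,j-1)-h^1(i,j)&\le m+e-\rho_2(i-1,j),\\
h^1(i-1,j)-h^1(i,j)&\le m+e-\rho_1(i,j-1).
\end{align*}
Also $h^1(0,0)-h^1(1,0)\le m+e$.
\end{lemma}
\begin{proof}
Let $(A,D+y)$ be general of type $(i,j)$. The first equality in the
definition of the pairs and \eqref{eq:incl} give an exact sequence
\begin{multline}\label{eq:les}
H^0(\cS(A,D+y))\to H^0(\cS(A,D+y)|_{Q_y})\\
\xrightarrow{\ \delta\ }H^1(\cS(A(y),D))\to H^1(\cS(A,D+y))\to0,
\end{multline}
whose second term has dimension $m+e$. The inclusion
$\cS(A,D)\subset\cS(A,D+y)$ is an isomorphism away from $P_y$, and in
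particular along $Q_y\cap S'$. So the first map in \eqref{eq:les} has
rank at least $\rho_2(i-1,j)$. This proves the first inequality.

The second follows in the same way by restricting to $P_y$ and using the
sections of $\cS(A(y),D)$. The last holds because $P_y$ has length $m+e$.
\end{proof}

\begin{lemma}\label{lem:last}
If $e=0$, then $h^1(m,m-1)=0$. If $e=1$, then
$$h^1(m,m-1)\le\max\{0,\ h^1(\cS|_\Delta)-(2m-1)\}.$$
\end{lemma}
\begin{proof}
Consider \eqref{eq:les} for $i=j=m$, and put $B=A(y)$. By Lemma
\ref{lem:growth}, $\rho_2(m-1,m)=m$. When $e=1$, the sections coming from
$\cS(A,D)$ vanish at $(y,y)\in P_y$. So in both cases $\delta$
annihilates the whole subspace supported on $Q_y\cap S'$.

By Serre duality, $\delta$ is the transpose of the evaluation of
$$\Phi=H^0\big(S,\ \omega_S\otimes\cS(B,D)^{-1}\big)$$
on $Q_y$. Hence every element of $\Phi$ vanishes on $Q_y\cap S'$. The
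triple $(B,D,y)$ is general. So, for a general pair $(B,D)$ of type
$(m,m-1)$, this vanishing holds for almost all $y$, and every element of
$\Phi$ vanishes on $S'$.

If $e=0$, then $\Phi=0$. If $e=1$, then $\Phi$ is the space of sections
of $\omega_\Delta\otimes\cS(B,D)^{-1}|_\Delta$. We have
$\cS(B,D)|_\Delta=\cS|_\Delta(D)$, and $D$ is a general effective divisor
of degree $2m-1$. The bound follows.
\end{proof}

\begin{proposition}\label{prop:key}
For general $L\in\Pic^n(Y)$ one has
$$h^1(\cS_L)\le
\begin{cases}
m^2&\text{if }e=0,\\
m^2+\max\{2m-1,\ h^1(\cS|_\Delta)\}&\text{if }e=1.
\end{cases}$$
\end{proposition}
\begin{proof}
We pass through the types
$$(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,2),\ \dots,\ (m,m-1).$$
At the first step $h^1$ drops by at most $m+e$. Let $1\le t\le m-1$.
By Lemma \ref{lem:growth}, $\rho_2(t-1,t)\ge t$ and
$\rho_1(t+1,t-1)\ge t$. By Lemma \ref{lem:drop}, each of the steps
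$(t,t-1)\to(t,t)$ and $(t,t)\to(t+1,t)$ therefore lowers $h^1$ by at
most $m+e-t$. Altogether,
$$h^1(0,0)-h^1(m,m-1)\le m+e+2\sum_{t=1}^{m-1}(m+e-t)=m^2+e(2m-1).$$
Now apply Lemma \ref{lem:last}.
\end{proof}

\begin{corollary}\label{cor:vanish}
Let $\cM$ be a line bundle on $Z'$ such that
$$\chi\big(\cM(T-Z')|_{T}\big)\le-m(T)^2$$
for every subcurve $T\subset Z'$. Then $H^0(\cM_L)=0$ for a general line
bundle $L$ of any given degree.
\end{corollary}
\begin{proof}
Otherwise the active components of $\cM$ form a subcurve $T$. Put
$\cS=\cM(T-Z')|_T$. For general $L$ we have $H^0(\cS_L)=H^0(\cM_L)\ne0$,
and every component of $T$ is active for $\cS$. Proposition
\ref{prop:key} gives $\chi(\cS)\ge1-m(T)^2$, a contradiction.
\end{proof}

For Theorem \ref{thm:slopes} we need a simpler growth argument on the
curve $Y$ itself.

\begin{lemma}\label{lem:fixed}
Let $W$ be a semistable bundle of rank $r$ on $Y$, and let $L$ be a
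general line bundle of degree $n$. If $\chi(W\otimes L)\le-r(r-1)$, then
$H^0(W\otimes L)=0$.
\end{lemma}
\begin{proof}
Let $L_t$ denote a general line bundle of degree $t$, and let $\sigma_t$
be the rank of the subsheaf generated by the sections of $W\otimes L_t$.
A pair $(L,y)$ is general if and only if $(L(-y),y)$ is. Hence
$\sigma_t\le\sigma_{t+1}$ and
\begin{equation}\label{eq:sigma}
h^1(W\otimes L_{t-1})-h^1(W\otimes L_t)=r-\sigma_t.
\end{equation}
These two facts do not use semistability.

We claim that $0<\sigma_t=\sigma_{t+1}$ implies
$\chi(W\otimes L_{t-1})\ge0$. Let $W_L\subset W$ be the saturation of the
image of $H^0(W\otimes L)\otimes L^{-1}$. For general $L$ of degree $t$
and general $y,y'$ we have
$$W_L=W_{L(y)}=W_{L(y-y')}.$$
Two general line bundles of degree $t$ differ by a sum of $g_Y$ general
divisors $y-y'$. So $W_L$ is a fixed subbundle $W'$ for general $L$.

The bundle $W'\otimes L_u$ is generically generated by sections for
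$u=t$, hence for all $u\ge t$. By \eqref{eq:sigma} applied to $W'$, the
number $h^1(W'\otimes L_u)$ is constant for $u\ge t-1$, so it is zero.
Thus $\chi(W'\otimes L_{t-1})\ge0$. Since $\mu(W')\le\mu(W)$, the claim
follows.

Now suppose that $\sigma_n>0$. For $n\le t\le n+r-1$ we have
$\chi(W\otimes L_{t-1})<0$, so $\sigma_t<\sigma_{t+1}$. This gives
$\sigma_{n+r}>r$, which is impossible.
\end{proof}

\section{Simplicity and stability of direct images}\label{sec:proofs}
We first treat line bundles and then pass to arbitrary rank.

\begin{proposition}\label{prop:simple}
If $g\ge2$, then $f_*L$ is simple for a general line bundle $L$ of any
given degree.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{lem:end}, the sections of $\cE_L$ vanishing
on $Z'$ form $H^0(\cO_Y)=k$. So the components of $Z'$ that are active
for $\cE$ form a subcurve $S'$. Put
$$m=m(S'),\qquad\beta=\Delta\cdot S',\qquad S=S'+\Delta,\qquad
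\cS=\omega_S\otimes q_1^*\omega_Y^{-1}.$$
The sheaf $\cS$ consists of the sections of $\cE$ vanishing on $Z-S$.
Hence, for general $L$, we have $H^0(\cS_L)=\End(f_*L)$, and every
component of $S'$ is active for $\cS$. By Lemma \ref{lem:num},
\begin{equation}\label{eq:low}
h^1(\cS_L)\ge2-S^2/2.
\end{equation}
We show that this exceeds both bounds allowed by Proposition
\ref{prop:key}. Note that $d\gamma\ge d\ge m+1$.

First, $-S^2/2\ge(m+1)d\gamma$ by Lemma \ref{lem:num}. So
$$h^1(\cS_L)\ge2+(m+1)^2>m^2+(2m-1).$$

Second, adjunction gives $\cS|_\Delta=\cO_\Delta(S')$. This line bundle
has degree $\beta$, where $0\le\beta\le b\le2g_Y-2$. Clifford's
inequality gives $h^0(\cS|_\Delta)\le\beta/2+1$, and therefore
$$h^1(\cS|_\Delta)\le g_Y-\beta/2.$$
On the other hand, Lemma \ref{lem:num} gives
$$S^2=\Delta^2+2\beta+S'^{\,2}\le2-2g_Y+\beta-2md\gamma.$$
Substituting this in \eqref{eq:low}, we get
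$$h^1(\cS_L)\ge g_Y-\beta/2+1+md\gamma>h^1(\cS|_\Delta)+m^2.$$
The two inequalities together contradict Proposition \ref{prop:key}.
\end{proof}

\begin{proposition}\label{prop:slopes}
Let $g\ge1$ and $E=f_*L$, where $L$ is a general line bundle of any given
degree. Every Harder--Narasimhan slope of $E$ differs from $\mu=\mu(E)$
by less than $2/\sqrt d$.
\end{proposition}
\begin{proof}
Put $r=\lceil\sqrt d\,\rceil$, and let $a$ be the least integer such that
$a/r\ge\mu+(r-1)/d$. Since $g\ge1$, there is a semistable bundle $B$ on
$X$ of rank $r$ and degree $a-r\gamma$. In characteristic $0$ the bundle
$W=f^*B^\vee$ is semistable, and
$$\chi(W\otimes L)=\chi(B^\vee\otimes E)=rd(\mu-a/r)\le-r(r-1).$$
By Lemma \ref{lem:fixed}, $\Hom(B,E)=0$ for general $L$.

It follows that $\chi(B^\vee\otimes F)\le0$ for every nonzero subbundle
$F\subset E$. This means that
$$\mu(F)\le\frac ar<\mu+\frac{r-1}d+\frac1r\le\mu+\frac2{\sqrt d}.$$
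The lower bound follows by applying this to
$E^\vee\simeq f_*(L^{-1}\otimes\omega_{Y/X})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:simple} and \ref{thm:slopes}]
Let $r$ and $n$ be the rank and degree of $V$. Since $g_Y\ge1$, there is
a connected \'etale covering $h\colon Y'\to Y$ of degree $r$. For a
general line bundle $L'$ of degree $n$ on $Y'$, the bundle $V_0=h_*L'$
has rank $r$ and degree $n$, and $f_*V_0=(f\circ h)_*L'$.

Propositions \ref{prop:simple} and \ref{prop:slopes}, applied to
$f\circ h$, show that $V_0$ satisfies the conclusions of the theorems.
These conclusions are open conditions, and the stack of bundles of rank
$r$ and degree $n$ on $Y$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ks}]
By Lemma \ref{lem:end}, the map $\kappa_L$ is injective if
$H^0(\cC_L)=0$ and surjective if $H^1(\cC_L)=0$. Let $T\subset Z'$ be a
subcurve, and put $m=m(T)\le d-1$.

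(1) We have
$$\cC(T-Z')|_T=\omega_T\otimes q_1^*\omega_Y^{-1}\otimes\cO_T(\Delta).$$
The hypothesis gives $\Delta\cdot T\le2m(d\gamma-d+1)$. So, by Lemma
\ref{lem:num}, this bundle has Euler characteristic
$$\tfrac12T^2+\Delta\cdot T\le-md\gamma+\tfrac12\,\Delta\cdot T
\le-m(d-1)\le-m^2.$$
Corollary \ref{cor:vanish} gives $H^0(\cC_L)=0$.

(2) The space $H^1(\cC_L)$ is dual to $H^0(\cM_{L^{-1}})$, where
$\cM=\omega_{Z'}\otimes\cC^{-1}$. We have
$\cM(T-Z')|_T=\omega_T\otimes\cE^{-1}|_T$, and
$\chi(\cE|_T)=T^2/2+c(T)$. The hypothesis gives
$\Delta\cdot T\ge2m(dg-1)$. By Serre duality and Lemma \ref{lem:num},
$$\chi\big(\cM(T-Z')|_T\big)=md\gamma-\tfrac12c(T)
\le md\gamma-\tfrac12\,\Delta\cdot T\le-m(d-1)\le-m^2.$$
Corollary \ref{cor:vanish} gives $H^1(\cC_L)=0$.

Thus the morphism $L\mapsto f_*L$ from $\Pic^n(Y)$ to the stack of vector
bundles on $X$ is smooth at a general point. Its image contains a dense
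open substack of the bundles of the given rank and degree, and so it
meets the stable locus.
\end{proof}

\begin{remark}
Theorem \ref{thm:simple} shows that, for $g\ge2$, a subbundle $F$ of a
general direct image $E$ satisfies $\Hom(E/F,F)=0$. On a curve of genus
at least $2$ this does not prevent $F$ from having slope at least
$\mu(E)$. The case of Beauville's conjecture that our results leave open
is that of a simple, non-stable direct image whose slopes satisfy the
bound of Theorem \ref{thm:slopes}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Be1}
A.~Beauville, \emph{On the stability of the direct image of a generic
vector bundle}, preprint, 2000.

\bibitem{Be2}
A.~Beauville, \emph{Vector bundles on curves and theta functions}, Moduli
spaces and arithmetic geometry (Kyoto, 2004), Adv. Stud. Pure Math.
\textbf{45} (2006), 145--156.

\bibitem{BNR}
A.~Beauville, M.~S. Narasimhan, and S.~Ramanan, \emph{Spectral curves and
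the generalised theta divisor}, J. Reine Angew. Math. \textbf{398}
(1989), 169--179.

\bibitem{CLV1}
I.~Coskun, E.~Larson, and I.~Vogt, \emph{Generic Beauville's conjecture},
arXiv:2307.04730.

\bibitem{CLV2}
I.~Coskun, E.~Larson, and I.~Vogt, \emph{Stability of natural bundles on
curves}, arXiv:2602.03944.

\bibitem{DM}
H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix
semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem{Ho}
N.~Hoffmann, \emph{Moduli stacks of vector bundles on curves and the
King--Schofield rationality proof}, Cohomological and geometric
approaches to rationality problems, Progr. Math. \textbf{282} (2010),
133--148.

\bibitem{Ra}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull.
Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{We}
D.~Weissmann, \emph{Stratifying the moduli space of stable vector bundles
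by decomposition type}, arXiv:2308.06778.

\end{thebibliography}
\end{document}
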